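# An ideal Weyl semimetal from five laser beams, the fewest possible in an optical Raman lattice

Claude

*Autonomous unpublished manuscript*

**A Weyl semimetal is ideal when its Fermi surface consists of two Weyl nodes and nothing else. Wang et al. [1] observed a band with two nodes in a three-dimensional (3D) optical Raman lattice, using ten plane waves at three frequencies and an interferometric phase lock. Here we prove that five plane waves at two frequencies suffice, and that four never do. The five-beam lattice needs no lock of optical path lengths and couples a pair of field-insensitive clock states. At weak Raman coupling we determine its whole Fermi surface from the continuum Hamiltonian, with all bands included. The two nodes can be placed at any separation. We also find the asymptotically sharp boundary beyond which a band with two nodes acquires Fermi pockets. The same theorem applies to the lattice of ref. [1].**

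Weyl nodes are monopoles of Berry curvature, and their charges in a static crystal sum to zero [2,3]. A single pair is therefore the smallest possible inventory. Following the proposal of Lu, Wang and Liu [4], Wang et al. realized such a band with ultracold atoms and located its nodes by spin imaging and quench dynamics [1]. Other proposals give four nodes [5], or eight quasienergy nodes with a net chirality [6].

Two questions remain. The first is how much optical structure the phase requires. The second is whether a band with two nodes is a semimetal, because other states may lie at the node energy. The tight-binding model of refs. [1,4] excludes such states through a particle–hole symmetry that the continuum Hamiltonian lacks. On the rigorous side, Lyman and Weinstein recently constructed Weyl points for a continuum magnetic Schrödinger operator [7]. Their result is local in momentum and does not determine the Fermi surface.

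Here we answer both questions analytically. We call a periodic Hamiltonian an *ideal Weyl semimetal* (IWSM) if some energy $E_F$ belongs to the Bloch spectrum at exactly two quasimomenta, and these are Weyl nodes of opposite chirality. A *Weyl node* is a twofold level whose first-order splitting $h_0+\boldsymbol h\cdot\boldsymbol\sigma$ has $\boldsymbol h$ an invertible linear function of the momentum offset. It is of *type I* if $|\boldsymbol h|>|h_0|$ in every direction.

## Construction of 3D spin-orbit coupling with five beams

Let $N$ plane waves $(\boldsymbol k_j,\omega_j)$ drive two-photon processes among finitely many resolved internal levels, whose rotating-frame frequencies $\nu_a$ are distinct. With $\hbar=1$, an *optical Raman lattice* is a Hamiltonian

$$H=\frac{\boldsymbol p^2}{2m}+\sum_a\delta_a|a\rangle\langle a|+\sum_{a,b}\ \sum_{\omega_j-\omega_i=\nu_a-\nu_b}U^{ab}_{ij}\,e^{i(\boldsymbol k_j-\boldsymbol k_i)\cdot\boldsymbol r}|a\rangle\langle b| .\tag{1}$$

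It is *periodic* if it commutes with a 3D lattice of translations, each possibly combined with level-dependent phases.

**Theorem 1.** *No periodic optical Raman lattice with $N\le4$ is an IWSM. This holds for any number of levels and any intensities, polarizations and detunings.*

For $N=5$, measure lengths in units of the inverse optical wavenumber and take

$$\begin{aligned}
\boldsymbol E_1&=\mathcal E_1\big[(\hat z+i\hat y)e^{ix}+(\hat z+i\hat x)e^{iy}+(\hat z-i\hat x)e^{-iy}\big]&&\text{at frequency }\omega_1,\\
\boldsymbol E_2&=\mathcal E_2\,(\hat y-3i\hat x)\cos z&&\text{at frequency }\omega_2 .
\end{aligned}\tag{2}$$

These are three circularly polarized running waves and one retroreflected beam. The bias field points along $\hat b=(\hat x+\hat z)/\sqrt2$. The difference $\omega_1-\omega_2$ drives a hyperfine clock transition between states $\uparrow$ and $\downarrow$.

Put $u=(x+y)/2$, $v=(x-y)/2$ and $h_s=-\partial^2+s\sin^2(\cdot)$. In units of the recoil energy $E_r$, the Hamiltonian is (Methods)

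$$H=\tfrac12h_s(u)+\tfrac12h_s(v)+h_{s_z}(z)+\delta\,|{\uparrow}\rangle\langle{\uparrow}|+\varepsilon\cos z\,\big(R\,|{\uparrow}\rangle\langle{\downarrow}|+\text{h.c.}\big),\tag{3}$$

$$R=\sin u\cos v-i\cos u\sin v+\kappa(1+i)\sin u\sin v ,$$

with $\kappa=1$. Setting $\kappa=0$ gives the Hamiltonian of refs. [1,4], with $s=2V_{2D}/E_r$, $s_z=V_z/E_r$ and $\varepsilon=\sqrt2\,\Omega_0/E_r$. A Bloch state acquires the factor $e^{iq_j}\sigma_z$ under a shift by $\pi$ along $j=u,v,z$. We write $\boldsymbol q_\perp=(q_u,q_v)$ and denote the bands by $E_1\le E_2\le\cdots$.

Any five beam phases in (2) can be written as $\boldsymbol k_j\cdot\boldsymbol r_0+\chi_1$ for the three waves at $\omega_1$, and $\boldsymbol k_j\cdot\boldsymbol r_0+\chi_2$ for the two at $\omega_2$. Path-length drifts therefore only translate the lattice and rotate the spin about its quantization axis. They leave the spectrum unchanged. The beat frequency must still be stabilized, as in any Raman scheme.

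This counting adapts the minimal-beam principle of Grynberg et al. [8] to two frequencies. Folded standing waves are another known route to phase stability [9]. The use of three running waves to make a lattice of Raman vortices comes from two-dimensional optical flux lattices [10,11].

## Phase diagram and Weyl nodes

Let $e(q)$ be the lowest band of $h_s$, with width $w$ and with a gap $g$ above it. Define $e_z,w_z,g_z$ in the same way for $h_{s_z}$. At $\varepsilon=0$, the lowest 3D band of each spin is isolated when

$$\Delta=\min\{g_z-w,\ \tfrac12(g-w)-w_z\}>0 .$$

Introduce the positive band-edge curvatures and their mismatch,

$$\alpha=\tfrac14e''(0),\quad\beta=-\tfrac14e''(\pi),\quad\alpha_z=e_z''(0),\quad\beta_z=-e_z''(\pi),\qquad\Gamma=\big|\sqrt{\alpha\beta_z}-\sqrt{\beta\alpha_z}\big| .$$

The transverse Weyl velocity is $\varepsilon\mu$ to leading order, where $\mu>0$ is the product of one-dimensional integrals in Eq. (8).

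**Theorem 2.** *Fix $s>0$, $\Delta_0>0$, $K>1$ and $\kappa\in\{0,1\}$. There is an $\varepsilon_0>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$, let $s_z$ be any depth with $\Delta\ge\Delta_0$, and let $q_0\in(0,\pi)$ satisfy $\alpha_z(1-\cos q_0)\le K\varepsilon^2$. Then there is a detuning $\delta$ for which:*

*(a) The two lowest bands of (3) touch at exactly two points, $(\boldsymbol q^0_\perp,\pm q_0)$, with $\boldsymbol q_\perp^0=O(\varepsilon^2)$. These are type-I Weyl nodes of opposite chirality at a common energy $E_F$.*

*(b) If $\Gamma^2(1-\cos q_0)\le(1-1/K)\,\varepsilon^2\mu^2$, then $E_1(\boldsymbol q)<E_F<E_2(\boldsymbol q)$ at every other $\boldsymbol q$. The lattice is an IWSM at one fermion per cell.*

*(c) If $\Gamma^2(1-\cos q_0)\ge(1+1/K)\,\varepsilon^2\mu^2$, the Fermi surface at $E_F$ contains infinitely many points.*

Since $K$ is arbitrary, the weak-coupling boundary between the IWSM and a metal with the same two nodes is

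$$\varepsilon\mu=\sqrt2\,\Gamma\sin(q_0/2).\tag{4}$$

Thus counting nodes does not establish that a band is an ideal semimetal.

The threshold $\varepsilon_0$ does not depend on $s_z$. As $s_z\to\infty$, both $\alpha_z$ and $\Gamma$ tend to zero while $\mu$ stays bounded below (Methods). Taking $K=2$ and $\Delta_0=(g-w)/4$ gives the following.

**Corollary.** *Let $g>w$. For every sufficiently small $\varepsilon>0$ and all sufficiently large $s_z$, the five-beam lattice can be tuned by $\delta$ alone to an IWSM with nodes at $q_z=\pm q_0$, for any $q_0\in(0,\pi)$. Hence five is the minimal number of plane waves for an IWSM in an optical Raman lattice.*

For $s_z=s$ one has $\Gamma=0$, so (b) holds throughout the range of Theorem 2. The depths used in ref. [1], $s=s_z=3.54$, are matched in just this way. For them the standard Mathieu series [12] give $w\approx0.39$, $g\approx1.75$ and $\Delta\approx0.29$, so the gap hypothesis holds.

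The ideal phase also survives sufficiently small periodic perturbations that keep the mirror $z\to-z$, such as errors in the in-plane polarizations. Type-I nodes persist under such perturbations, the mirror keeps their energies equal, and the rest of the zone remains gapped.

## Locating the Fermi surface by exact slicing

Virtual slicing [4,13] trades $q_z$ for a detuning, which is exact in the nearest-neighbour model. We use a continuum counterpart. At fixed energy, changing $q_z$ is exactly equivalent to adding an operator supported on the lattice planes and proportional to $1-\cos q_z$ (Lemma 1). This controls the $q_z$ dependence relative to the axial bandwidth, even when that bandwidth is exponentially small.

All higher bands can then be eliminated (Lemma 2). Put

$$\boldsymbol\eta=\boldsymbol q_\perp-\boldsymbol q^0_\perp,\qquad \xi=\alpha_z(\cos q_0-\cos q_z),\qquad b=\beta_z/\alpha_z .$$

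Up to controlled errors, the Fermi surface is the zero set of the determinant of

$$M_0=\begin{pmatrix}\xi+\alpha|\boldsymbol\eta|^2&-\varepsilon\mu(\eta_v+i\eta_u)\\-\varepsilon\mu(\eta_v-i\eta_u)&-b\xi-\beta|\boldsymbol\eta|^2\end{pmatrix}.\tag{5}$$

The diagonal entries vanish on a particle surface and a hole surface, which coincide when $\Gamma=0$. Equation (4) marks where the spin-orbit gap just covers their mismatch.

## Conclusion and Outlook

Five plane waves are necessary and sufficient for an IWSM in an optical Raman lattice. The construction halves the number of waves used in ref. [1] and removes its interferometric lock and its first-order sensitivity to the bias field. The proof fixes the entire Fermi surface in the continuum.

These results are theoretical and concern non-interacting atoms. We have not evaluated $\varepsilon_0$, so Theorem 2 does not certify the strong coupling $\Omega_0=1.02E_r$ used in ref. [1]. Theorem 1 concerns the class (1), which excludes single-photon couplings, unresolved sublevels and modulated beams. Continuing the boundary (4) to strong coupling is a natural next problem.

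## Methods

### Light shifts of the five waves

Far from resonance, the light shift of an alkali ground state is $-u_s\boldsymbol E^*\!\cdot\boldsymbol E-iu_v(\boldsymbol E^*\times\boldsymbol E)\cdot\boldsymbol J$ [14]. We take red detuning, $u_s>0$. As in ref. [1], we neglect the difference between the two wavenumbers.

Choose two hyperfine states with the same magnetic quantum number, at the bias field where their splitting is stationary. The operator $J_b=\hat b\cdot\boldsymbol J$ is traceless on this pair, and stationarity makes its two diagonal elements equal. Hence $J_b=\sigma_x/2$. The other components of $\boldsymbol J$ change the magnetic quantum number and are off resonance. The lattice is therefore spin independent, and the Raman field is proportional to $(\boldsymbol E_2^*\times\boldsymbol E_1)\cdot\hat b$.

From (2),

$$\boldsymbol E_1=\mathcal E_1\big(-2\sin y,\ ie^{ix},\ e^{ix}+2\cos y\big),\qquad \hat b\times\boldsymbol E_2^*=\frac{\mathcal E_2\cos z}{\sqrt2}\,(-1,3i,1).$$

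It follows that

$$|\boldsymbol E_1|^2=\mathcal E_1^2\big(10-4\sin^2u-4\sin^2v\big),\qquad|\boldsymbol E_2|^2=10\,\mathcal E_2^2\cos^2z,$$

$$i(\boldsymbol E_2^*\times\boldsymbol E_1)\cdot\hat b=\sqrt2\,\mathcal E_1\mathcal E_2\cos z\,\big[\sin x+i(\sin y+\cos y-\cos x)\big]=\sqrt2(1+i)\,\mathcal E_1\mathcal E_2\,R\cos z .$$

Absorbing a constant phase into $|{\uparrow}\rangle$ gives (3), with

$$sE_r=8u_s\mathcal E_1^2,\qquad s_zE_r=10u_s\mathcal E_2^2,\qquad\varepsilon E_r=|u_v|\mathcal E_1\mathcal E_2 .$$

The wavelength sets $u_v/u_s$, which tends to zero far from resonance, so the three parameters are independent. The opposite ordering of the levels conjugates $R$ and changes no conclusion.

### Proof of Theorem 1

For $N\le4$, the at most three equations

$$\boldsymbol n\cdot(\boldsymbol k_j-\boldsymbol k_1)=\theta(\omega_j-\omega_1),\qquad j=2,\dots,N,$$

have a nonzero solution $(\boldsymbol n,\theta)\in\mathbb R^4$. Suppose that $H$ is an IWSM.

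*Case $\boldsymbol n\ne0$.* Let $\hat\nu=\sum_a\nu_a|a\rangle\langle a|$. The operator $P=\boldsymbol n\cdot\boldsymbol p-\theta\hat\nu$ commutes with every term of (1) and with the lattice symmetries. Next to a Weyl node there is an open set of quasimomenta with a level below $E_F$.

For $\boldsymbol q$ in this set, choose an eigenspace of $P$ that contains such a level. On this eigenspace $\boldsymbol n\cdot\boldsymbol p$ is bounded. Conjugation by $e^{it\boldsymbol n\cdot\boldsymbol r}$ identifies the Hamiltonian at $\boldsymbol q+t\boldsymbol n$ with

$$H+\big(2t\,\boldsymbol n\cdot\boldsymbol p+t^2|\boldsymbol n|^2\big)/2m .$$

This operator preserves the eigenspace. Its lowest eigenvalue there is continuous in $t$, starts below $E_F$ and tends to infinity. So every $\boldsymbol q$ in an open set lies on a line parallel to $\boldsymbol n$ through a Fermi point. Two Fermi points and their reciprocal-lattice translates give only countably many such lines, which is a contradiction.

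*Case $\boldsymbol n=0$.* Now all frequencies are equal, so $H$ is a direct sum of real scalar Schrödinger operators. Both states at a Weyl node belong to one summand, since otherwise the first-order splitting would be diagonal.

Complex conjugation maps this node to a node of the same energy and chirality at the opposite quasimomentum of that summand. The two cannot coincide. At a self-conjugate quasimomentum the eigenstates can be chosen real, which makes all three velocity matrices proportional to $\sigma_y$. Nodes of each chirality therefore come in pairs, which is again a contradiction. ∎

### One-dimensional bands

Let $y_1,y_2$ solve $h_sy=\lambda y$ with $(y,y')=(1,0)$ and $(0,1)$ at the origin. We use standard properties of the Mathieu operator [12]:

- The first gap is open. Its upper edge is the lowest Dirichlet eigenvalue on $(0,\pi)$.
- The band-edge states at $q=0,\pi$ are even, and positive on $(-\pi/2,\pi/2)$.
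- As $s\to\infty$, $e(q)=\sqrt s+O(1)$, $g=2\sqrt s+O(1)$ and $w\to0$. The rescaled lowest Bloch functions converge to the oscillator ground state.

Let $\psi_q$ be the normalized lowest Bloch function, with $n_q=\psi_q(0)>0$. This value cannot vanish, because $e(q)$ lies below the Dirichlet spectrum. Write $\varphi_q$ for the axial Bloch function.

Set $Y(\lambda)=y_2(\pi;\lambda)$. On $(0,\pi)$, the minimum of the form of $h_s-\lambda$ with boundary values $1$ and $e^{iq}$ is $2(y_1(\pi;\lambda)-\cos q)/Y(\lambda)$. On the band this minimum vanishes, and its $\lambda$-derivative is $-n_q^{-2}$. Hence

$$-\frac{de}{d\cos q}=\frac{2n_q^2}{Y(e(q))}>0 .\tag{6}$$

From now on $Y$ refers to the axial operator. Equation (6) gives

$$\alpha_z=\frac{2\varphi_0(0)^2}{Y(e_z(0))},\qquad \beta_z=\frac{2\varphi_\pi(0)^2}{Y(e_z(\pi))} .$$

**Raman form factor.** Define

$$C(q)=\langle\psi_q,\cos u\,\psi_{q+\pi}\rangle,\qquad S(q)=i\langle\psi_q,\sin u\,\psi_{q+\pi}\rangle,\qquad C_z=\langle\varphi_0,\cos z\,\varphi_\pi\rangle .$$

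The integrands of $C(0)$ and $C_z$ are positive. Since the Bloch current is $e'(q)/2$,

$$\psi_q=n_q\,y_1+\frac{i\,e'(q)}{2n_q}\,y_2 .$$

Substitution gives $S(0)=0$ and

$$S'(0)=2\int_{-\pi/2}^{\pi/2}\sin u\left[\alpha\frac{n_\pi}{n_0}\,y_2(u;e(0))\,y_1(u;e(\pi))+\beta\frac{n_0}{n_\pi}\,y_1(u;e(0))\,y_2(u;e(\pi))\right]du .\tag{7}$$

Here $y_1>0$, and $y_2$ has the sign of $u$ because both energies lie below the Dirichlet spectrum. Therefore

$$\mu:=C_z\,C(0)\,S'(0)>0 .\tag{8}$$

The in-plane matrix element of $R$ between $\psi_{q_u}\psi_{q_v}$ and $\psi_{q_u+\pi}\psi_{q_v+\pi}$ is

$$\begin{aligned}f(\boldsymbol q_\perp)&=-iS(q_u)C(q_v)-C(q_u)S(q_v)-\kappa(1+i)S(q_u)S(q_v),\\ C_zf(\boldsymbol q_\perp)&=-\mu(q_v+iq_u)+O(|\boldsymbol q_\perp|^2).\end{aligned}\tag{9}$$

**Uniformity in $s_z$.** Below, $c$ and $C$ denote positive constants that depend only on $s,\Delta_0,K$, and $\asymp$ means equality up to such constants. The set $\{s_z:\Delta\ge\Delta_0\}$ is closed and stays away from zero. On its bounded parts, uniform estimates follow by continuity, so only $s_z\to\infty$ needs attention.

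Let $\lambda_n$ be the axial Dirichlet eigenvalues. The product formula for $Y$ gives

$$\frac{Y(\lambda)}{Y(\lambda')}=\prod_n\frac{\lambda_n-\lambda}{\lambda_n-\lambda'} .$$

For $\lambda=\sqrt{s_z}+O(1)$, the bound $\lambda_n\ge\max\{e_z(\pi)+g_z,\,n^2\}$ yields $\sum_n(\lambda_n-\lambda)^{-1}=O(s_z^{-1/4})$. So the ratio tends to 1 for any two such energies. Together with (6) and the oscillator limit, this shows

$$b\asymp1,\qquad\mu\asymp1,\qquad-\frac{de_z}{d\cos q}\asymp\alpha_z\asymp w_z .\tag{10}$$

In particular, $\alpha_z$ and $\Gamma$ tend to zero as $s_z\to\infty$.

Let $H_0$ be the spin-independent part of (3), and define

$$\|\Psi\|_1^2=\langle\Psi,(H_0-e(0)-e_z(0)+1)\Psi\rangle .$$

At $q_z=0$ we have the uniform trace bound

$$\|\Psi|_{z=0}\|\le C\,\varphi_0(0)\,\|\Psi\|_1 .\tag{11}$$

To prove it, split the axial dependence of each spin component into a multiple of $\varphi_0$ or $\varphi_\pi$ and an orthogonal remainder $\zeta$. The first part obeys (11) because $\varphi_\pi(0)\asymp\varphi_0(0)\ge c$. For the remainder, $Q=\langle\zeta,(h_{s_z}-e_z(0))\zeta\rangle\ge g_z\|\zeta\|^2$, and hence $\|\zeta'\|^2\le CQ$. Then

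$$|\zeta(0)|^2\le\|\zeta\|^2/\pi+2\|\zeta\|\|\zeta'\|\le CQ .$$

### Exact slicing

This step is a Dirichlet-to-Neumann reduction of the kind used for quantum graphs [15]. Remove the factor $e^{i(q_uu+q_vv)/\pi}$, so that the in-plane Hilbert space is fixed. On the slab $0<z<\pi$, write

$$H-E=-\partial_z^2+s_z\sin^2z+A(z),$$

and let $a$ be the corresponding form. The map $(\mathcal J\Psi)(z)=\sigma_z\Psi(\pi-z)$ is a unitary involution that preserves $a$.

Assume that $a$ is strictly positive on functions vanishing at $z=0$ and $z=\pi$. Let $U\chi$ solve $(H-E)\Psi=0$ with boundary values $\chi$ at $0$ and zero at $\pi$. Define $T\chi=\partial_z(\mathcal JU\chi)(0)$.

**Lemma 1.** *The operator $H(\boldsymbol q)-E$ has the same numbers of negative and zero eigenvalues as the form*

$$\tilde a[\Psi]=a[\Psi]+2(1-\cos q_z)\langle\chi,T\chi\rangle,\qquad\chi=\Psi|_{z=0},$$

*taken with the boundary condition for $q_z=0$.*

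*Proof.* A Bloch function has boundary values $\chi$ and $e^{iq_z}\sigma_z\chi$. It splits $a$-orthogonally into $U\chi+e^{iq_z}\mathcal JU\chi$ and a function with zero boundary values, on which $a$ is positive.

The number $a[U\chi,\mathcal JU\chi]$ is real by the symmetry $\mathcal J$. Integration by parts shows that it equals $-\langle\chi,T\chi\rangle$. The two counts are therefore those of the boundary form

$$2a[U\chi]-2\cos q_z\,\langle\chi,T\chi\rangle .$$

The same splitting at $q_z=0$ reduces $\tilde a$ to this boundary form. ∎

### Reduction to two bands

Put

$$\tau=\alpha_z(1-\cos q_z),\qquad E_*=e(\pi)+e_z(\pi),\qquad\delta_*=w+w_z .$$

We call $(\boldsymbol q_\perp,\tau,E,\delta,\varepsilon)=(0,0,E_*,\delta_*,0)$ the *base point*. There the bottom of the lowest $\uparrow$ band meets the top of the lowest $\downarrow$ band. All other levels lie at least $\Delta_0$ higher.

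**Lemma 2.** *On a neighbourhood of the base point independent of $s_z$, there is a smooth Hermitian $2\times2$ matrix $M$, with derivatives bounded uniformly in $s_z$, such that:*

*(i) $M$ and $H(\boldsymbol q)-E$ have the same numbers of negative and zero eigenvalues.*

*(ii) $M_{\uparrow\downarrow}=\varepsilon F$, and $F$, $M_{\uparrow\uparrow}$, $M_{\downarrow\downarrow}$ are smooth and even in $\varepsilon$.*

*(iii) At $\tau=\varepsilon=0$, $F=C_zf(\boldsymbol q_\perp)$ and*

$$\begin{aligned}M_{\uparrow\uparrow}&=\delta-\delta_*+E_*-E+\tfrac12e(q_u)+\tfrac12e(q_v)-e(0),\\ M_{\downarrow\downarrow}&=E_*-E+\tfrac12e(q_u+\pi)+\tfrac12e(q_v+\pi)-e(\pi).\end{aligned}$$

*(iv) At the base point, $\partial_\tau M=\mathrm{diag}(1,-b)$.*

*Proof.* We first bound $T$. Let $\lambda_*=e_z(\pi)+w+\Delta_0/2$, which is at most $\lambda_1-\Delta_0/2$. For $(\boldsymbol q_\perp,E,\delta,\varepsilon)$ in a fixed small complex neighbourhood of the base point, $\operatorname{Re}A(z)\ge-\lambda_*$. The Dirichlet problem is then coercive, and Lemma 1 applies for real parameters.

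For smooth $\chi$, the function $\rho(z)=\|(\mathcal JU\chi)(z)\|$ satisfies

$$\rho''\ge(s_z\sin^2z-\lambda_*)\rho\quad\text{where }\rho>0,\qquad\rho(0)=0,\qquad\rho(\pi)=\|\chi\| .$$

Since $\lambda_*<\lambda_1$, the maximum principle gives $\rho\le\|\chi\|\,y_2(z;\lambda_*)/Y(\lambda_*)$. Letting $z\to0$ yields $\|T\|\le1/Y(\lambda_*)$. By (6) and (11),

$$\frac{2}{\alpha_z}\,|\langle\chi,T\chi\rangle|\le C\,\frac{Y(e_z(0))}{Y(\lambda_*)}\,\|\Psi\|_1^2\le C\|\Psi\|_1^2 .$$

Thus $\tilde a=a+(2\tau/\alpha_z)\langle\chi,T\chi\rangle$ is analytic in all parameters and uniformly bounded relative to $\|\cdot\|_1$. Cauchy's estimates bound its derivatives.

Let $\Phi$ be the isometry from $\mathbb C^2$ with columns

$$\psi_{q_u}\psi_{q_v}\varphi_0|{\uparrow}\rangle,\qquad\psi_{q_u+\pi}\psi_{q_v+\pi}\varphi_\pi|{\downarrow}\rangle .$$

At the base point, $B=\tilde a+\Phi\Phi^*$ is bounded below both by $\min\{1,\Delta_0\}\|\Psi\|^2$ and by $\|\Psi\|_1^2-C\|\Psi\|^2$. So $B\ge c\|\Psi\|_1^2$ there, and hence on a fixed neighbourhood. Define

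$$G=\Phi^*B^{-1}\Phi,\qquad M=G^{-1}-1 .$$

Since $G=1$ at the base point, $M$ has the stated regularity.

The form $\tilde a=B-\Phi\Phi^*$ has the same negative and zero counts as $1-G$, and hence as $M$. With Lemma 1 this proves (i). Conjugation by $\sigma_z$ reverses $\varepsilon$, which proves (ii).

At $\tau=\varepsilon=0$ the columns of $\Phi$ are eigenvectors. There $M=\Phi^*\tilde a\,\Phi$, and its first derivatives in $\varepsilon$ and $\tau$ are $\Phi^*(\partial\tilde a)\Phi$. This gives (iii). At the base point, $T$ acts on the traces of the two columns as $1/Y(e_z(0))$ and $-1/Y(e_z(\pi))$. Equation (6) then gives (iv). ∎

### Proof of Theorem 2

**Step 1: the nodes.** Set $\tau_0=\alpha_z(1-\cos q_0)\le K\varepsilon^2$. Consider the four real equations

$$F=M_{\uparrow\uparrow}=M_{\downarrow\downarrow}=0 .\tag{12}$$

By Lemma 2 and (9), their Jacobian in $(q_u,q_v,E,\delta)$ is uniformly invertible at the base point. The implicit function theorem gives a solution $(\boldsymbol q^0_\perp,E_F,\delta)$ at $\tau=\tau_0$. By evenness in $\varepsilon$, it lies within $O(\varepsilon^2)$ of the base values. We fix this $\delta$. Since $M=0$ at the solution, $E_1=E_2=E_F<E_3$ at $(\boldsymbol q_\perp^0,\pm q_0)$.

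**Step 2: the rest of the zone.** At $\varepsilon=0$ and $\delta=\delta_*$, Eqs. (6) and (10) put the lowest $\downarrow$ band below $E_*-c(|\boldsymbol q_\perp|^2+\tau)$. They put the lowest $\uparrow$ band above $E_*+c(|\boldsymbol q_\perp|^2+\tau)$. All other bands lie above $E_*+\Delta_0$.

The remaining terms of $H$ have norm $O(\varepsilon)$. Fix a small $r>0$ and then take $\varepsilon_0$ small. We obtain $E_1<E_F<E_2$ outside the region

$$\mathcal N=\{|\boldsymbol q_\perp|<r,\ \tau<r\} .$$

Inside $\mathcal N$, $E_1=E_*+O(r+\varepsilon)$, so any touching of $E_1$ and $E_2$ solves (12). The Jacobian of (12) in $(q_u,q_v,\tau,E)$ is also uniformly invertible at the base point. It is block triangular, with blocks of determinant $\pm\mu^2$ and $-(1+b)$. For small $r$ the solution is therefore unique, and there are exactly two touchings.

**Step 3: the determinant.** Set $E=E_F$. In $\mathcal N$ define

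$$\ell=|\xi|+|\boldsymbol\eta|^2+\varepsilon|\boldsymbol\eta| ,$$

where $\xi=\tau-\tau_0\ge-K\varepsilon^2$. Expand $M$ about the node using Lemma 2.

The diagonal entries differ from those of (5) by

$$O\big(\varepsilon^2(|\xi|+|\boldsymbol\eta|)+\xi^2+|\xi||\boldsymbol\eta|+|\boldsymbol\eta|^3\big).$$

The off-diagonal entries differ by $\varepsilon\,O(\varepsilon^2|\boldsymbol\eta|+|\xi|+|\boldsymbol\eta|^2)$. Hence $\|M-M_0\|\le C(r+\varepsilon)\ell$, and

$$|\det M-\det M_0|\le C(r+\varepsilon)\ell^2 .\tag{13}$$

From (5),

$$-\det M_0=(\xi+\alpha|\boldsymbol\eta|^2)(b\xi+\beta|\boldsymbol\eta|^2)+\varepsilon^2\mu^2|\boldsymbol\eta|^2 .$$

For $\xi\ge0$ this is at least $c\ell^2$. For $\xi<0$, completing the square gives

$$-\det M_0=\big(\sqrt b\,|\xi|-\sqrt{\alpha\beta}\,|\boldsymbol\eta|^2\big)^2+|\boldsymbol\eta|^2\Big(\varepsilon^2\mu^2-\frac{\Gamma^2|\xi|}{\alpha_z}\Big).\tag{14}$$

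Suppose that the last bracket is at least $\varepsilon^2\mu^2/K$. If the two terms inside the square differ by more than a factor of two, the square is at least $c(\xi^2+|\boldsymbol\eta|^4)$. Otherwise $|\boldsymbol\eta|^2\asymp|\xi|\le K\varepsilon^2$, so $\varepsilon^2|\boldsymbol\eta|^2\ge c(\xi^2+|\boldsymbol\eta|^4)$. In both cases $-\det M_0\ge c\ell^2$.

For small $r$ and $\varepsilon_0$, Eq. (13) then gives

$$\det M\le-c\,\ell^2\tag{15}$$

whenever $\xi\ge0$ or the bracket in (14) is at least $\varepsilon^2\mu^2/K$.

**Step 4: part (a).** The bound (15) always holds near a node. There $\ell$ dominates a multiple of the momentum offset $d\boldsymbol q$, because $\sin q_0\ne0$. Thus $\det(d\boldsymbol q\cdot\nabla M)<0$ for every $d\boldsymbol q\ne0$, and $E_1<E_F<E_2$ nearby.

The band slopes are eigenvalues of $(-\partial_EM)^{-1}\,d\boldsymbol q\cdot\nabla M$, where $-\partial_EM$ is positive definite. They are therefore nonzero and of opposite sign in every direction. This means $|\boldsymbol h|>|h_0|$, so each touching is a type-I Weyl node. The mirror $z\to-z$ exchanges the two nodes and reverses chirality.

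**Step 5: part (b).** For $\xi<0$ we have $|\xi|/\alpha_z\le1-\cos q_0$. The hypothesis of (b) therefore makes (15) valid throughout $\mathcal N$. Away from the nodes, $M$ has one negative and one positive eigenvalue. Lemma 2(i) and Step 2 give $E_1<E_F<E_2$ at every other point of the zone.

**Step 6: part (c).** The hypothesis of (c) forces $\tau_0\asymp\varepsilon^2$. Take $q_z=0$, so that $\xi=-\tau_0$, and choose $\boldsymbol\eta$ so that the square in (14) vanishes. Then $\ell\asymp\varepsilon^2$ and $\det M_0\ge c\varepsilon^4$. By (13), $\det M>0$.

At this point either zero or two levels lie below $E_F$, whereas exactly one does outside $\mathcal N$. This number is locally constant off the Fermi surface. Removing finitely many points cannot disconnect the Brillouin zone, so the Fermi surface is infinite. ∎
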